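\documentclass[english]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the generation theorem for
$(1+|x|^\alpha)\Delta$ in $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Metafune and Spina on the
generation of contraction and analytic semigroups by
$L=(1+|x|^\alpha)\Delta$ in $L^p(\R^N)$. Invertibility, dissipativity
and sectoriality all follow from one elementary inequality, which holds
on the whole maximal domain. The same inequality also gives analyticity
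outside the range of contractivity and the description of the domain.
\end{abstract}

\section{Introduction}
This paper concerns the operator
$$
Lu=(1+|x|^\alpha)\Delta u,\qquad \alpha>2,\quad N\ge3,
$$
acting in $L^p=L^p(\R^N,dx)$ on the maximal domain
$$
D_{p,max}(L)=\{u\in L^p\cap W^{2,p}_{loc}:\ Lu\in L^p\}.
$$
When $0\le\alpha\le2$ an analytic semigroup exists for every
$1<p<\infty$, see \cite{for-lor}, \cite{lor-rha}. Faster growth was
treated by Metafune and Spina. Their main result
\cite[Theorem 5.1]{ms} says that, for $N/(N-2)<p<\infty$ and
$\alpha\le(p-1)(N-2)$, the maximal realization of $L$ generates a
positive contraction semigroup, which is analytic when the last
inequality is strict. Our purpose is to give a simpler proof of this
theorem, which is Theorem \ref{main} below.

The proof in \cite{ms} has three parts. First $L$ is inverted through
weighted $L^p$ estimates for the Newtonian potential. Then Dirichlet
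problems on balls are solved and estimated, using a weighted Hardy
inequality and, for $p<2$, a separate theorem on integration by parts.
Finally, interior estimates, weak compactness and a continuation
argument lead back to $\R^N$. Dissipativity on test functions has a
short proof, see \cite[Section 2]{fgr}. This does not suffice, since
test functions are not a core when $\alpha>N/p'$, see
\cite[Section 6]{ms}, and $N/p'<(p-1)(N-2)$.

We start from the following remark. If the coefficient is written as
$$
1+|x|^\alpha=h^{1-p},
$$
then $\alpha\le(p-1)(N-2)$ means precisely that $h$ is superharmonic,
and the substitution $u=hv$ turns this property into dissipativity.
For $\tau>0$ the function $h+\tau$ is still superharmonic, but the
coefficient $(h+\tau)^{1-p}$ is bounded. The corresponding inequality
therefore extends from test functions to $W^{2,p}$ and, as $\tau\to0$,
it reaches every function of the maximal domain. With the exponent $2$
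in place of $\alpha$, the same inequality gives
$\|u\|_p\le C\|Lu\|_p$, and the Lumer--Phillips theorem does the rest.
No $L^p$ estimate for potentials, Hardy inequality, boundary value
problem or compactness argument is needed.

The individual devices are known. The substitution $u=hv$ is the
classical ground state substitution. Superharmonic weights were used by
Davies and Hinz \cite{dav-hinz} for Rellich inequalities in $L^p$, and
negative powers of supersolutions appear in the energy estimates of
Sobajima and Wakasugi, see \cite{sob-wak} and \cite[Lemma 2.5]{sob}.
The passage from $1/h$ to $1/(h+\tau)$ is a Yosida approximation, as in
Okazawa's perturbation method \cite{oka}, see also \cite{fgr}. The
closest computation is that of Metafune, Okazawa, Sobajima and Spina
for homogeneous operators \cite[Proposition 4.2, Lemma 4.4]{moss}. They
factor a power of $|x|$ out of $u$ to obtain sectoriality on annuli and
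on test functions, and they change the exponent to obtain weighted
estimates; we borrow the latter idea. What we add is the choice of $h$
above, which allows one to work directly on the maximal domain, and the
two-term weight of Section 4.

The proof of the theorem is contained in Sections 2 and 3. The other
two sections are complements. In the journal version \cite{ms-pisa} of
\cite{ms}, analyticity is obtained for all $\alpha>2$ and $p>N/(N-2)$,
also when $L$ is multiplied by a locally H\"older continuous function
lying between two positive constants; drift terms are added in
\cite{mst}. In Section 4 we recover this theorem of \cite{ms-pisa},
with a factor which is only measurable. In Section 5 we recover the
description of the domain \cite[Theorem 6.5]{ms}.

\medskip
{\bf Notation.} Throughout, $1<p<\infty$ and $p'=p/(p-1)$. Function
spaces are complex and, like integrals, refer to $\R^N$ unless a set is
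indicated. The product $\xi\cdot\zeta=\sum\xi_j\zeta_j$ is bilinear. We
set $u^\star=\ov u|u|^{p-2}$, with $u^\star=0$ where $u=0$; the map
$u\mapsto u^\star$ is continuous from $L^p$ to $L^{p'}$. The resolvent
set of $A$ is $\rho(A)$. All semigroups are strongly continuous.

\section{A weighted inequality in $L^p$}
In this section we prove the inequality on which the paper rests. The
letter $\delta$ will always denote a real number such that
\begin{equation}\label{delta}
\delta^2(p-2)^2\le p-1 .
\end{equation}
Values $\delta\ne0$ are needed only for analyticity. For
$0<h\in C^2(\R^N)$ we put
$$
G_\delta(h)=-\frac1{p'}\Delta h-\delta^2\frac{|\nabla h|^2}{h}.
$$

\begin{lem}\label{key}
Assume that $G_\delta(h)\ge Wh^p$, where $W$ is continuous and bounded
from below. If $u\in W^{2,p}$ and $h^{1-p}\Delta u\in L^p$, then
$$
\int W|u|^p\le-\re\left[(1+i\delta)\int h^{1-p}\Delta u\,u^\star\right].
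$$
\end{lem}
{\sc Proof.} Fix $\tau>0$ and let $k=h+\tau$. Take first
$u\in C_c^\infty$ and, for $\eps>0$, set
$$
v=u/k,\qquad V=(|v|^2+\eps^2)^{1/2},\qquad \ov v\nabla v=V(X+iY),
$$
with $X,Y$ real. Then $X=\nabla V$ and $|X|^2+|Y|^2\le|\nabla v|^2$. We
multiply the identity
$$
\Delta u={\rm div}(k\nabla v)+\nabla k\cdot\nabla v+v\Delta k
$$
by $\ov vV^{p-2}$ and integrate by parts, using
$V^{p-1}X=\frac1p\nabla(V^p-\eps^p)$ for the real part of the middle
term. This gives
\begin{equation}\label{parts}
-\int\Delta u\,\ov vV^{p-2}=\int kV^{p-2}(P+iQ)
+\int\left(\frac{V^p-\eps^p}{p}-|v|^2V^{p-2}\right)\Delta k,
\end{equation}
where
$$
P=|\nabla v|^2+(p-2)|X|^2,\qquad
Q=Y\cdot\left((p-2)X-V\frac{\nabla k}{k}\right).
$$
By Young's inequality and (\ref{delta}),
$$
\delta Q\le|Y|^2+(p-1)|X|^2+\delta^2V^2\frac{|\nabla k|^2}{k^2}
\le P+\delta^2V^2\frac{|\nabla k|^2}{k^2}.
$$
Since $\re[(1+i\delta)(P+iQ)]=P-\delta Q$ and the integrands in
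(\ref{parts}) vanish outside the support $S$ of $u$, we obtain
$$
-\re\left[(1+i\delta)\int\Delta u\,\ov vV^{p-2}\right]\ge
\int_S\left[\left(\frac{V^p-\eps^p}{p}-|v|^2V^{p-2}\right)\Delta k
-\delta^2V^p\frac{|\nabla k|^2}{k}\right].
$$
As $|v|\le V$, we may let $\eps\to0$ by dominated convergence. Since
$v^\star=k^{1-p}u^\star$ and $G_\delta(k)\ge G_\delta(h)$, the result
is
\begin{equation}\label{trunc}
-\re\left[(1+i\delta)\int k^{1-p}\Delta u\,u^\star\right]
\ge\int G_\delta(k)|v|^p\ge\int W\left(\frac hk\right)^p|u|^p .
\end{equation}

Now $k^{1-p}\le\tau^{1-p}$, so the left hand side of (\ref{trunc}) is
continuous on $W^{2,p}$. The right hand side is lower semicontinuous on
$L^p$, by Fatou's lemma, because $W(h/k)^p$ is bounded from below.
Hence the inequality between them holds for all $u\in W^{2,p}$. Finally
we let $\tau\to0$, using Fatou's lemma again on the right and dominated
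convergence on the left, where
$k^{1-p}|\Delta u|\le h^{1-p}|\Delta u|\in L^p$. \qed

Next we compute $G_\delta$ for the weights of interest.

\begin{lem}\label{weights}
Let $\beta\ge2$, $h_\beta=(1+|x|^\beta)^{-1/(p-1)}$ and
$\sigma=\beta/(p-1)$. Then
$$
G_\delta(h_\beta)\ge c_\beta(\delta)|x|^{\beta-2}h_\beta^p,
\qquad\text{where}\quad
c_\beta(\delta)=\frac{\sigma(N-2-\sigma)}{p'}-\delta^2\sigma^2 .
$$
\end{lem}
{\sc Proof.} Write $h=h_\beta$ and $s=|x|^\beta h^{p-1}\in[0,1]$. We
have $\nabla h=-\sigma|x|^{\beta-2}h^p\,x$ and $p\sigma=\beta+\sigma$,
whence
$$
-\Delta h=\sigma\big(N+\beta-2-(\beta+\sigma)s\big)|x|^{\beta-2}h^p,
\qquad
\frac{|\nabla h|^2}{h}=\sigma^2s\,|x|^{\beta-2}h^p .
$$
The claim follows from $s\le1$. \qed

Together, the two lemmas show that, whenever $c_\beta(\delta)\ge0$,
\begin{equation}\label{basic}
\int c_\beta(\delta)|x|^{\beta-2}|u|^p\le
-\re\left[(1+i\delta)\int(1+|x|^\beta)\Delta u\,u^\star\right]
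\end{equation}
for every $u\in W^{2,p}$ such that $(1+|x|^\beta)\Delta u\in L^p$. Note
that $c_\beta(0)$ has the sign of $(p-1)(N-2)-\beta$. In particular
$c_2(0)>0$ exactly when $p>N/(N-2)$.

\section{Solvability and sectoriality in $L^p$}
We now deduce the generation theorem from (\ref{basic}) and the
following textbook facts.
\begin{itemize}
\item[(a)] If $u$ and its distributional Laplacian are in $L^p$, then
$u\in W^{2,p}$. For $\lambda>0$, the operator
$\lambda(\lambda-\Delta)^{-1}$ is a positive contraction of $L^p$. See
\cite[Chapter V, \S3]{stein}.
\item[(b)] (Lumer--Phillips) Let $A$ be densely defined in $L^p$ and
dissipative, that is $\re\int Au\,u^\star\le0$ on $D(A)$. If
$0\in\rho(A)$, so that $\lambda-A$ is onto for small $\lambda>0$, then
$A$ generates a contraction semigroup. See
\cite[Section II.3.b]{engel-nagel}.
\item[(c)] If $e^{\pm i\vartheta}A$ generate bounded semigroups for
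some $0<\vartheta<\pi/2$, then $A$ generates a bounded analytic
semigroup. See \cite[Theorem II.4.6]{engel-nagel}.
\end{itemize}
From now on $L$ has the domain $D_{p,max}(L)$. This domain contains
$C_c^\infty$ and, by (a), consists of all $u\in L^p$ whose
distributional Laplacian is of the form $f/(1+|x|^\alpha)$ with
$f\in L^p$. Hence $L$ is densely defined and closed, and
$D_{p,max}(L)\subset W^{2,p}$.

\begin{prop}\label{invert}
If $p>N/(N-2)$, then $0\in\rho(L)$.
\end{prop}
{\sc Proof.} Since $1+|x|^2\le2(1+|x|^\alpha)$, H\"older's inequality
and (\ref{basic}) with $\beta=2$, $\delta=0$ yield
\begin{equation}\label{apriori}
c_2(0)\|u\|_p\le2\|Lu\|_p,\qquad u\in D_{p,max}(L).
\end{equation}
Thus $L$ is injective and has closed range. If $g\in C_c^\infty$, its
Newtonian potential $u$ is smooth, solves $\Delta u=g$ and is
$O(|x|^{2-N})$ at infinity, so that $u\in L^p$. The range of $L$
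therefore contains $(1+|x|^\alpha)C_c^\infty$, which is dense in $L^p$.
\qed

Positivity will come from the following form of the maximum principle.

\begin{lem}\label{positive}
Let $b:\R^N\to[1,\infty[$ be measurable and $\lambda>0$. If
$u\in W^{2,p}$ is real and $\lambda u-b\Delta u\ge0$, then $u\ge0$.
\end{lem}
{\sc Proof.} Put $q=1-1/b$ and $u^-=\max\{-u,0\}$. Then
$\lambda u-\Delta u\ge\lambda qu\ge-\lambda qu^-$. By (a),
$u^-\le\lambda(\lambda-\Delta)^{-1}(qu^-)$ and so
$\|u^-\|_p\le\|qu^-\|_p$. Since $0\le q<1$ at every point, $u^-=0$.
\qed

\begin{teo}\label{main}
Assume that $N\ge3$, $N/(N-2)<p<\infty$ and $2<\alpha\le(p-1)(N-2)$.
Then $(L,D_{p,max}(L))$ is the generator of a positive contraction
semigroup in $L^p$. This semigroup is analytic when
$\alpha<(p-1)(N-2)$.
\end{teo}
{\sc Proof.} Since $c_\alpha(0)\ge0$, inequality (\ref{basic}) with
$\beta=\alpha$, $\delta=0$ shows that $L$ is dissipative. By
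Proposition \ref{invert} and (b), $L$ generates a contraction
semigroup. For $\lambda>0$ the resolvent $(\lambda-L)^{-1}$ preserves
real functions, by uniqueness, and is then positive by Lemma
\ref{positive}. Hence so is $e^{tL}$, the strong limit of
$(I-\frac tnL)^{-n}$.

If $\alpha<(p-1)(N-2)$, then $c_\alpha(\pm\delta)>0$ for some
$\delta>0$ satisfying (\ref{delta}). By (\ref{basic}), the invertible
operators $(1\pm i\delta)L$ are dissipative, and analyticity follows
from (b) and (c). \qed

\section{Analyticity without contractivity}
For $\alpha>(p-1)(N-2)$ the function $h_\alpha$ is no longer
superharmonic. We make up for this by adding to it a multiple of $h_2$
which depends on the spectral parameter.

\begin{teo}\label{general}
Assume that $N\ge3$, $N/(N-2)<p<\infty$ and $\alpha>2$, and let $m$ be
measurable with $0<\kappa\le m\le\Lambda$ for some constants
$\kappa,\Lambda$. Then $(mL,D_{p,max}(L))$ generates a positive,
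bounded analytic semigroup in $L^p$.
\end{teo}
{\sc Proof.} We may suppose that $\kappa=1$. Fix $0<\delta_0\le1$
satisfying (\ref{delta}) and such that $c=c_2(\delta_0)>0$, and let
$K=2|c_\alpha(\delta_0)|$. The function
$$
F(\theta)=(1-\theta)^{p-1}\big(c(1-\theta)-K\theta\big)
$$
is continuous on $[0,1]$ and $F(0)=c$. Hence there is $M>0$ such that
\begin{equation}\label{F}
F(\theta)+M\theta^{p-1}\ge c/2,\qquad 0\le\theta\le1 .
\end{equation}

Let $\re\lambda\ge0$, $\lambda\ne0$, $u\in D_{p,max}(L)$ and
$f=\lambda u-mLu$. Choose $\delta=\pm\delta_0$ so that
$\re[(1+i\delta)\lambda]\ge\delta_0|\lambda|$, define $t>0$ by
$Mt^{1-p}=\delta_0|\lambda|/\Lambda$, and set
$$
h=h_\alpha+th_2,\qquad \theta=h_\alpha/h .
$$
The Cauchy--Schwarz inequality gives
$|\nabla h|^2/h\le|\nabla h_\alpha|^2/h_\alpha+t|\nabla h_2|^2/h_2$.
From Lemma \ref{weights} and the bound
$|x|^{\alpha-2}h_\alpha^{p-1}\le2h_2^{p-1}$ we then get
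$$
G_\delta(h)\ge G_\delta(h_\alpha)+tG_\delta(h_2)
\ge h_2^{p-1}(c\,th_2-Kh_\alpha)=t^{1-p}F(\theta)h^p .
$$
Moreover $h^{1-p}\Delta u=\theta^{p-1}(\lambda u-f)/m\in L^p$, so that
Lemma \ref{key} yields
$$
t^{1-p}\int F(\theta)|u|^p\le
2\|f\|_p\|u\|_p^{p-1}-Mt^{1-p}\int\theta^{p-1}|u|^p .
$$
By (\ref{F}) and the definition of $t$, it follows that
\begin{equation}\label{resolvent}
|\lambda|\,\|u\|_p\le\frac{4M\Lambda}{c\,\delta_0}\,\|\lambda u-mLu\|_p .
\end{equation}

Let $H=\{\re\lambda\ge0\}$. The set $H\cap\rho(mL)$ is open in $H$ and
contains $0$, by Proposition \ref{invert}. It is also closed, by
(\ref{resolvent}), since the norm of the resolvent tends to infinity on
approaching the spectrum. Thus $H\subset\rho(mL)$ and
$\lambda(\lambda-mL)^{-1}$ is bounded on $H$. A densely defined
operator with these two properties generates a bounded analytic
semigroup, see \cite[Proposition 2.1.11]{lunardi}. Positivity follows
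from Lemma \ref{positive}, as in Theorem \ref{main}. \qed

\section{Description of the domain}
In this last section we use (\ref{basic}) with a third value of
$\beta$, the one chosen in \cite[Lemma 4.4]{moss}.

\begin{teo}
Let $2<\alpha<N/p'$. Then $D_{p,max}(L)$ is the space of all
$u\in W^{2,p}$ such that
$$
(1+|x|^{\alpha-2})u,\quad (1+|x|^{\alpha-1})\nabla u,\quad
(1+|x|^\alpha)D^2u\ \in L^p .
$$
\end{teo}
{\sc Proof.} Such functions clearly belong to $D_{p,max}(L)$. For the
converse, put $w=1+|x|^{\alpha-2}$ and $\beta=2+p(\alpha-2)$. The
hypothesis is equivalent to $2<\beta<(p-1)(N-2)$, so $p>N/(N-2)$ and
$c_\beta(0)>0$. Moreover $1+|x|^\beta\le(1+|x|^\alpha)w^{p-1}$. If
$u\in D_{p,max}(L)$ and $Lu$ has compact support, (\ref{basic}) gives
$$
c_\beta(0)\int|x|^{p(\alpha-2)}|u|^p\le\int|Lu|\,|wu|^{p-1}<\infty .
$$
Together with (\ref{apriori}) and H\"older's inequality, this implies
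$\|wu\|_p\le C\|Lu\|_p$. The estimate extends to every
$u\in D_{p,max}(L)$ by Fatou's lemma, since the functions
$L^{-1}(\chi_{\{|x|<n\}}Lu)$ converge to $u$ in $L^p$.

Let now $A_R=\{R<|x|<2R\}$ and $A'_R=\{R/2<|x|<4R\}$. We rescale the
interior estimate
$\|v\|_{W^{2,p}(A_1)}\le C(\|\Delta v\|_{L^p(A_1')}+\|v\|_{L^p(A_1')})$,
see \cite[Theorem 9.11]{gil-tru}, and obtain
$$
R^{\alpha-1}\|\nabla u\|_{L^p(A_R)}+R^\alpha\|D^2u\|_{L^p(A_R)}
\le C\left(\|Lu\|_{L^p(A'_R)}+\|wu\|_{L^p(A'_R)}\right).
$$
Summing the $p$-th powers over $R=1,2,4,\dots$ gives the required
integrability on $\{|x|>1\}$. On the unit ball it follows from
$u\in W^{2,p}$. \qed

\end{document}
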